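\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}

\title{Reflected McKean-Vlasov equations with self-stabilizing terms:\\
short proofs of well-posedness, large deviations and the exit-time law}
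\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adams, dos Reis, Ravaille, Salkeld and Tugaut proved existence and uniqueness for McKean-Vlasov equations reflected in a convex domain, with a superlinear drift and a convolution term that is not Lipschitz in the Wasserstein distance. We prove their theorem by a contraction argument that works on the whole time interval at once. The iterates are projected onto a ball of $L^2$. Their higher moments then stay bounded, because a one-sided Lipschitz drift, however large, cannot quickly separate two independent particles.

The same estimates give short proofs of their Large Deviations Principle, with no time regularity of the diffusion coefficient, and of their exit-time law, under a boundary condition that we show cannot be omitted.
\end{abstract}

\textbf{Keywords:} reflected McKean-Vlasov equations, self-stabilizing diffusions, Picard iteration, large deviations, Kramers' law

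\textbf{MSC 2020 subject classifications:} Primary 60H10; secondary 60F10

\section{Introduction}

This article concerns the \textit{reflected McKean-Vlasov equation}
\begin{equation}\label{eq:MV}
X_t=\theta+\int_0^t b(s,X_s,\mu_s)\,ds+\int_0^t f*\mu_s(X_s)\,ds+\int_0^t\sigma(s,X_s,\mu_s)\,dW_s-k_t,
\qquad \mu_t=\mathrm{Law}(X_t).
\end{equation}
The process $k$ keeps $X$ in a convex, possibly unbounded, set $\cD\subset\bR^d$. The drift $b$ is one-sided Lipschitz in space and may grow at any rate. The kernel $f$ is odd, one-sided Lipschitz and of polynomial growth. The model case is $f(x)=-|x|^2x$, for which $\mu\mapsto f*\mu(x)$ is not Wasserstein-Lipschitz.

Reflection in convex sets is due to Tanaka \cite{Ta}. Reflected McKean-Vlasov equations, and the fixed point method for Lipschitz coefficients, go back to Sznitman \cite{Sz84,Sz91}. Well-posedness of \eqref{eq:MV} is the main result of Adams, dos Reis, Ravaille, Salkeld and Tugaut \cite[Theorem 3.5]{ADRST}. Their proof extends the method of \cite{BRTV,HIP} and has four stages. A contraction on laws of paths treats $f=0$. A second contraction, built on the first and acting on a weighted space of drift functions, gives a solution for a short time. An induction over even moments gives an a priori bound. Finally, the local solutions are concatenated.

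A fixed point on a space of functions remains the method in the recent paper \cite{Mi}. Other later works concern equations without reflection. Superlinear diffusion coefficients are treated in \cite{CdRS}, under a further symmetry condition on $f$. Euler-type constructions appear in \cite{HHL,LGGY}, under a pointwise coercivity condition that the model case fails. A general continuation theory is developed in \cite{HLS}.

\subsubsection*{Large Deviations and Exit-times}

The paper \cite{ADRST} also studies \eqref{eq:MV} with small noise. It obtains a Freidlin-Wentzell Large Deviations Principle (LDP) through Euler schemes and exponential approximations. It then derives a Kramers-type law for exit-times by coupling with a Markov diffusion, as in Tugaut's simplification \cite{Tu} of \cite{HIP}, and applying the classical exit theory to inner and outer approximations of the domain.

\subsubsection*{Contributions and sources}

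Our main contribution is a short proof of the well-posedness theorem, in full generality and with slightly fewer moments (Theorem \ref{thm:main}). Freeze the law and the argument of $\sigma$ at a process $U$, and let $\Phi(U)$ be the solution of the resulting equation. The map $\Phi$ is a contraction in a weighted $L^2$ norm as long as $p$-th moments stay bounded, so the task is to find an invariant set. Comparison with an independent copy bounds the \emph{centred} $p$-th moment of $\Phi(U)$ linearly in terms of $U$, whatever the size of the drift. Only the mean can escape, and we stop it by projecting onto a ball of $L^2$. This projection is $1$-Lipschitz and preserves $\cD$, and the oddness of $f$ shows that it is inactive at the fixed point. The space of drift functions, the separate theory for $f=0$, the induction on moments and the concatenation all disappear.

The independent copy and the symmetrisation of $f$ come from \cite{HIP,ADRST}, where they are applied to a solution that has already been constructed. The use of Jensen's inequality in this step is spelled out in \cite{CdRS}. Cutting off a law according to one of its moments is also a known device, see for instance \cite{Ba}. The new point is to apply the independent copy to the \emph{iterates}, so that a cut-off in the contraction norm controls the higher moment as well.

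We also reprove the two small noise theorems of \cite{ADRST}. For the LDP we use the weak convergence method \cite{BD,MSZ}, whose application to McKean-Vlasov equations is by now standard \cite{LSZZ,ZL,HHL}. For the exit-time we need neither a coupling nor the classical exit theory. That statement requires a correction, explained in Remark \ref{rem:exit}. No result of \cite{ADRST} is used in any proof.

\medskip
\textit{Outline.} Section \ref{sec:prelim} fixes notation and records one It\^o estimate. Section \ref{sec:wp} proves the main theorem. Sections \ref{sec:ldp} and \ref{sec:exit}, on which that proof does not depend, treat large deviations and exit-times.

\section{Preliminaries}\label{sec:prelim}

Let $(\Omega,\cF,(\cF_t),\bP)$ satisfy the usual conditions and carry a $d'$-dimensional Brownian motion $W$. We write $|\cdot|$ for the Euclidean and Hilbert-Schmidt norms, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $Z_t^*=\sup_{s\le t}|Z_s|$. The space $\cS^p$ consists of the continuous adapted $\cD$-valued processes on $[0,T]$ with $\|X_T^*\|_p<\infty$. The Wasserstein distance $\bW_2$ on $\cP_2(\cD)$ satisfies $\bW_2(\mathrm{Law}(U),\mathrm{Law}(\tilde U))\le\|U-\tilde U\|_2$. A prime on a random object denotes an independent copy, realised on $\Omega\times\Omega$ together with its own Brownian motion.

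\subsubsection*{The domain and the Skorokhod problem}

Throughout, $\cD\subset\bR^d$ is closed and convex with non-empty interior. An outward normal at $x\in\partial\cD$ is a unit vector $\mathbf n$ such that $\langle \mathbf n,y-x\rangle\le0$ for all $y\in\cD$.

\begin{defn}
Let $w$ be a continuous path with $w_0\in\cD$. A continuous $\cD$-valued path $X=w-k$ solves the \emph{Skorokhod problem} for $w$ if $k$ has bounded variation, $k_0=0$ and $dk_t=\mathbf n_t\,d|k|_t$, where, for $d|k|$-almost every $t$, $X_t\in\partial\cD$ and $\mathbf n_t$ is an outward normal at $X_t$.
\end{defn}

All equations with a term $-k$ are understood in this sense. Apart from standard stochastic calculus, the next result is the only one quoted in Section \ref{sec:wp}.

\begin{theorem}[{\cite[Theorem 3.1]{Ta}}]\label{thm:tanaka}
If $w$ is a continuous semimartingale with $w_0\in\cD$, the Skorokhod problem for $w$ has a unique adapted solution.
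\end{theorem}

By definition, $\langle X_t-Y_t,dk_t\rangle\ge0$ for every continuous $\cD$-valued path $Y$. Reflection terms can therefore be discarded whenever we bound the distance between two reflected paths, or between a reflected path and a point of $\cD$. We do so without further comment.

\subsubsection*{An It\^o estimate}

The following estimate is of a standard type, see for example \cite{PR}.

\begin{lemma}\label{lem:ito}
Let $q\ge2$ and $Z=Z_0+G+\int_0^\cdot\beta\,dW$, where $G$ is continuous, adapted and of bounded variation. Suppose that
\[
\langle Z_t,dG_t\rangle\le\big(K_t|Z_t|^2+a_t|Z_t|\big)dt
\]
for progressively measurable $K,a\ge0$ with $\int_0^TK_t\,dt\le\Lambda$, a constant. Then
\begin{equation}\label{eq:ito}
\|Z_t^*\|_q\le c_q\,e^{\Lambda}\Big(\|Z_0\|_q+\int_0^t\|a_s\|_q\,ds+\Big(\int_0^t\|\beta_s\|_q^2\,ds\Big)^{1/2}\Big).
\end{equation}
If $\beta=0$, then, path by path,
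\begin{equation}\label{eq:path}
Z_t^*\le e^{\Lambda}\Big(|Z_0|+2\int_0^ta_s\,ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $Y_t=\exp(-\int_0^tK_s\,ds)Z_t$, It\^o's formula gives
\[
(Y_t^*)^2\le|Z_0|^2+2Y_t^*\int_0^ta_s\,ds+\int_0^t|\beta_s|^2ds+2M_t^*,
\]
where $M$ is a continuous local martingale with $[M]_t\le(Y_t^*)^2\int_0^t|\beta_s|^2ds$. If $\beta=0$, solving the quadratic inequality gives \eqref{eq:path}. In general, let $\alpha$ be the bracket in \eqref{eq:ito}, which we may assume finite. Stop when $|Z|$ reaches $|Z_0|+n$, so that $y=\|Y_t^*\|_q<\infty$. Take $L^{q/2}$ norms and use the Burkholder-Davis-Gundy, Cauchy-Schwarz and Minkowski inequalities. This gives $y^2\le\alpha^2+c\alpha y$ with $c=c(q)$, so $y\le(1+c)\alpha$. Let $n\to\infty$.
\end{proof}

\section{Existence and uniqueness}\label{sec:wp}

After a translation, which does not change the form of \eqref{eq:MV}, the reference point of $\cD$ in the hypotheses of \cite{ADRST} is the origin. We therefore assume $0\in\cD$.

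\subsection{Reflected SDEs with a given noise}

We first solve the equation that defines one step of the iteration.

\begin{lemma}\label{lem:frozen}
Let $p\ge2$, let $\theta\in L^p(\cF_0;\cD)$, and let $\beta$ be progressively measurable with $\int_0^T\|\beta_t\|_p^2dt<\infty$. Let $g:[0,T]\times\cD\to\bR^d$ be Borel with $\int_0^T|g_t(0)|dt<\infty$. Suppose that, for some non-negative $K,K_1,K_2,\ldots\in L^1(0,T)$,
\[
\langle x-y,g_t(x)-g_t(y)\rangle\le K(t)|x-y|^2,
\qquad
|g_t(x)-g_t(y)|\le K_n(t)|x-y|\quad\text{if }|x|,|y|\le n.
\]
Then the equation
\[
X_t=\theta+\int_0^tg_s(X_s)\,ds+\int_0^t\beta_s\,dW_s-k_t
\]
has a unique solution. It satisfies \eqref{eq:ito} with $Z=X$, $q=p$, $a_t=|g_t(0)|$ and $\Lambda=\int_0^TK(t)dt$.
\end{lemma}

\begin{proof}
The difference of two solutions has no martingale part, so \eqref{eq:path} gives uniqueness path by path.

Let $\pi_nx=x\min\{1,n/|x|\}$, which maps $\cD$ into itself, and let $g^n_t=g_t\circ\pi_n$. For a continuous adapted $\cD$-valued process $Y$, let $\cT Y$ solve the Skorokhod problem for $\theta+\int g^n_s(Y_s)ds+\int\beta\,dW$. By \eqref{eq:path},
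\[
(\cT Y-\cT\tilde Y)^*_t\le2\int_0^tK_n(s)(Y-\tilde Y)^*_s\,ds.
\]
Hence the iterates of $\cT$ converge uniformly, almost surely, to a solution $X^n$ of the equation with drift $g^n$.

Since $x$ is a multiple of $\pi_nx$ by a factor at least $1$, we have $\langle x,g_t^n(x)\rangle\le K(t)|x|^2+|g_t(0)||x|$. So $X^n$ satisfies the stated bound for every $n$, and the event $\{(X^n)^*_T\le n\}$ has probability tending to $1$. On this event $X^n$ solves the original equation. By uniqueness these solutions agree on overlaps, so they define a solution $X=\lim X^n$, the limit being in probability. Fatou's lemma gives the bound for $X$.
\end{proof}

\subsection{Main result: existence and uniqueness for McKean-Vlasov equations}

\begin{assumption}\label{ass:main}
Let $r>1$ and $p\ge\max\{r+1,2r-2\}$. Let $\theta$ be $\cF_0$-measurable and $\cD$-valued, and let $b$ and $\sigma$ be Borel maps from $[0,T]\times\cD\times\cP_2(\cD)$ to $\bR^d$ and $\bR^{d\times d'}$. There are constants $L,L_1,L_2,\ldots>0$ such that the following hold.
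\begin{enumerate}[(i)]
\item With $\bar b(t)=|b(t,0,\delta_0)|$ and $\bar\sigma(t)=|\sigma(t,0,\delta_0)|$,
\[
\Theta:=\|\theta\|_p+\int_0^T\bar b(t)\,dt+\Big(\int_0^T\bar\sigma(t)^2dt\Big)^{1/2}<\infty.
\]
\item For almost every $t$, all $x,y\in\cD$ and all $\mu,\nu\in\cP_2(\cD)$,
\begin{align*}
\langle x-y,b(t,x,\mu)-b(t,y,\mu)\rangle&\le L|x-y|^2,\\
|b(t,x,\mu)-b(t,y,\mu)|&\le L_n|x-y|\quad\text{if }|x|,|y|\le n,\\
|b(t,x,\mu)-b(t,x,\nu)|&\le L\,\bW_2(\mu,\nu),\\
|\sigma(t,x,\mu)-\sigma(t,y,\nu)|&\le L|x-y|+L\,\bW_2(\mu,\nu).
\end{align*}
\item The map $f:\bR^d\to\bR^d$ is odd and, for all $x,y\in\bR^d$,
\[
\langle x-y,f(x)-f(y)\rangle\le L|x-y|^2,
\qquad
|f(x)-f(y)|\le L|x-y|\big(1+|x|^{r-1}+|y|^{r-1}\big).
\]
\end{enumerate}
\end{assumption}

This is \cite[Assumption 3.4]{ADRST}, except that the stronger condition $p>2r$ is imposed there. In this section, $c$ denotes constants depending only on $p,r,L,T$. Constants $C$ may also depend on an upper bound for $\Theta$, and $C_m$ on a further parameter $m$.

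\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:main}, Equation \eqref{eq:MV} has a unique solution in $\cS^p$. Moreover,
\begin{equation}\label{eq:bound}
\|X_T^*\|_p\le c\Big(\Theta+\int_0^T\big(1+\bE|X_t|^r\big)dt\Big)\le C.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

We use two properties of the convolution. Let $U,\tilde U$ be random variables with laws $\nu,\tilde\nu$ and with $\|U\|_p,\|\tilde U\|_p\le m$. Since $p\ge2r-2$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:lip}
|f*\nu(x)-f*\tilde\nu(x)|\le\bE|f(x-U)-f(x-\tilde U)|\le C_m(1+|x|^{r-1})\|U-\tilde U\|_2.
\end{equation}
Since $f$ is odd, exchanging $U$ and $U'$ gives, for every $z\in\bR^d$,
\begin{equation}\label{eq:sym}
\bE\langle U-z,f*\nu(U)\rangle=\tfrac12\bE\langle U-U',f(U-U')\rangle\le L\|U-z\|_2^2.
\end{equation}
These expectations exist because $p\ge r+1$.

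\begin{defn}
A progressively measurable $\cD$-valued process $U$ is \emph{admissible} if $\sup_t\|U_t\|_p<\infty$. For such $U$, with $\nu_t=\mathrm{Law}(U_t)$, let $\Phi(U)\in\cS^p$ be the solution given by Lemma \ref{lem:frozen} for
\[
g_t(x)=b(t,x,\nu_t)+f*\nu_t(x),\qquad\beta_t=\sigma(t,U_t,\nu_t).
\]
\end{defn}

The lemma applies. Indeed, $g_t$ is locally Lipschitz uniformly in $t$, its one-sided Lipschitz constant is $2L$ \emph{for every} $U$, and
\begin{equation}\label{eq:growth}
|g_t(0)|\le\bar b(t)+L\|U_t\|_2+2L(1+\bE|U_t|^r),
\qquad
\|\beta_t\|_p\le\bar\sigma(t)+2L\|U_t\|_p.
\end{equation}
We identify processes that agree $dt\otimes\bP$-almost everywhere, which does not affect $\Phi$. The solutions of \eqref{eq:MV} in $\cS^p$ are exactly the fixed points of $\Phi$.

\begin{lemma}\label{lem:Phi}
Let $X=\Phi(U)$ and $\tilde X=\Phi(\tilde U)$, where $\|U_t\|_p,\|\tilde U_t\|_p\le m$ for all $t$. Then
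\begin{align}
\|X_t^*\|_p&\le c\Big(\Theta+\int_0^t(1+\bE|U_s|^r)\,ds+\Big(\int_0^t\|U_s\|_p^2\,ds\Big)^{1/2}\Big),\label{eq:size}\\
\|X_t-\bE X_t\|_p^2&\le C+C\int_0^t\|U_s\|_p^2\,ds,\label{eq:spread}\\
\|X_t-\tilde X_t\|_2^2&\le C_m\int_0^t\|U_s-\tilde U_s\|_2^2\,ds.\label{eq:contract}
\end{align}
The constant in \eqref{eq:spread} does not depend on $m$.
\end{lemma}

\begin{proof}
The bound \eqref{eq:size} is that of Lemma \ref{lem:frozen}, combined with \eqref{eq:growth}.

For \eqref{eq:spread}, note that $X$ and its independent copy $X'$ have the same deterministic drift $g$. Hence Lemma \ref{lem:ito} applies to $Z=X-X'$ with $K=2L$, $a=0$ and noise $\beta\,dW-\beta'dW'$. By Jensen's inequality,
\[
\|X_t-\bE X_t\|_p\le\|X_t-X_t'\|_p\le c\Big(\|\theta\|_p+\Big(\int_0^t\|\beta_s\|_p^2\,ds\Big)^{1/2}\Big).
\]
Now use the second bound in \eqref{eq:growth}.

For \eqref{eq:contract}, apply Lemma \ref{lem:ito} to $Z=X-\tilde X$ with $q=2$, $K=2L$ and $a_t=|g_t(\tilde X_t)-\tilde g_t(\tilde X_t)|$. By \eqref{eq:lip} and \eqref{eq:size},
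\[
\|a_t\|_2\le C_m\big\|1+|\tilde X_t|^{r-1}\big\|_2\,\|U_t-\tilde U_t\|_2\le C_m\|U_t-\tilde U_t\|_2.
\]
Also $\|\beta_t-\tilde\beta_t\|_2\le2L\|U_t-\tilde U_t\|_2$, and \eqref{eq:contract} follows.
\end{proof}

\begin{lemma}\label{lem:L2}
There is a constant $R_0\ge\|\theta\|_2$, depending only on $L$, $T$ and an upper bound for $\Theta$, such that if $X\in\cS^p$ solves \eqref{eq:MV} on an interval $[0,t_1]\subset[0,T]$, then $\|X_t\|_2\le R_0$ on that interval.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $|X_t|^2$. The stochastic integral is a martingale since $X\in\cS^p$. Bound $\langle X_s,b(s,X_s,\mu_s)\rangle$ by $L|X_s|^2+(\bar b(s)+L\|X_s\|_2)|X_s|$, take expectations, and use \eqref{eq:sym} with $z=0$. This gives
\[
\|X_t\|_2^2\le\Theta^2+\int_0^t\Big(\bar b(s)\big(1+\|X_s\|_2^2\big)+2\bar\sigma(s)^2+(6L+8L^2)\|X_s\|_2^2\Big)ds.
\]
Gr\"onwall's inequality concludes.
\end{proof}

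\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness follows from \eqref{eq:contract} and Gr\"onwall's inequality. For existence, let $R=R_0+1$ and let
\[
\Pi Y=Y\min\{1,R/\|Y\|_2\}
\]
be the projection of the Hilbert space $L^2(\Omega;\bR^d)$ onto its closed ball of radius $R$. It is $1$-Lipschitz, and it preserves $\cD$-valued variables since $\cD$ is convex and contains $0$. As $|\bE\,\Pi Y|\le R$, it also satisfies
\begin{equation}\label{eq:proj}
\|\Pi Y\|_p\le R+\|Y-\bE Y\|_p.
\end{equation}
Define $\Psi(U)_t=\Pi(\Phi(U)_t)$.

\textbf{Step 1: an invariant set.} By \eqref{eq:proj} and \eqref{eq:spread}, there is a constant $A$ such that, for all admissible $U$,
\[
\|\Psi(U)_t\|_p^2\le A+A\int_0^t\|U_s\|_p^2\,ds.
\]
Therefore $\Psi$ maps the set
\[
\cB=\big\{U\text{ admissible}:\ \|U_t\|_p^2\le Ae^{At}\text{ for almost every }t\big\}
\]
into itself. This set contains $0$ and, by Fatou's lemma, is closed in $L^2([0,T]\times\Omega)$.

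\textbf{Step 2: contraction.} By \eqref{eq:contract} with $m^2=Ae^{AT}$, for $U,\tilde U\in\cB$ and $\lambda>0$,
\[
\int_0^Te^{-\lambda t}\|\Psi(U)_t-\Psi(\tilde U)_t\|_2^2\,dt\le\frac{C_m}{\lambda}\int_0^Te^{-\lambda t}\|U_t-\tilde U_t\|_2^2\,dt.
\]
Taking $\lambda>C_m$, Banach's theorem gives $U\in\cB$ with $U=\Psi(U)$. Put $X=\Phi(U)\in\cS^p$, so that $U_t=\Pi X_t$ for almost every $t$.

\textbf{Step 3: the projection is inactive.} The function $t\mapsto\|X_t\|_2$ is continuous and starts below $R$. Suppose it reaches $R$, for the first time at $t_1\le T$. On $[0,t_1]$ we have $U=X$, so $X$ solves \eqref{eq:MV} there. Lemma \ref{lem:L2} then gives $\|X_{t_1}\|_2\le R_0<R$, a contradiction. Hence $U=X$ on $[0,T]$, and $X$ solves \eqref{eq:MV}.

Finally, \eqref{eq:size} with $U=X$ and Gr\"onwall's inequality give the first bound in \eqref{eq:bound}. The second holds because $X\in\cB$.
\end{proof}

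\section{Large Deviation Principles}\label{sec:ldp}

Let $b,\sigma,f$ satisfy Assumption \ref{ass:main}, let $x_0^\eps\to x_0$ in $\cD$ as $\eps\to0$, and use the augmented filtration of $W$. For $\eps\in(0,1]$, let $X^\eps$ solve \eqref{eq:MV} with $\theta=x_0^\eps$ and with $\sqrt\eps\,\sigma$ in place of $\sigma$, and let $\mu_t^\eps$ be its law. Let $\psi$ be the deterministic solution for $\theta=x_0$ and $\sigma=0$, and put $\mu^0_t=\delta_{\psi_t}$. For $\eps\ge0$ we write
\[
g_t^\eps(x)=b(t,x,\mu_t^\eps)+f*\mu_t^\eps(x),\qquad\sigma^\eps_t(x)=\sigma(t,x,\mu^\eps_t).
\]

\subsection{Convergence of the law}

By \eqref{eq:bound}, the processes $X^\eps$ are bounded in $\cS^p$ for small $\eps$. It\^o's formula, $f(0)=0$ and \eqref{eq:sym} with $z=\psi_s$ give
\[
\|X_t^\eps-\psi_t\|_2^2\le|x_0^\eps-x_0|^2+C\eps+6L\int_0^t\|X_s^\eps-\psi_s\|_2^2\,ds.
\]
Hence $\eta_\eps:=\sup_{t\le T}\|X^\eps_t-\psi_t\|_2\to0$. By \eqref{eq:lip},
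\begin{equation}\label{eq:coeff}
|g_t^\eps(x)-g_t^0(x)|+|\sigma^\eps_t(x)-\sigma^0_t(x)|\le C_m\eta_\eps\qquad\text{for }|x|\le m.
\end{equation}

\subsection{The Freidlin-Wentzell result}

For $u\in L^2([0,T];\bR^{d'})$, the \emph{skeleton} $H[u]$ is the solution $\phi$ of
\[
\phi_t=x_0+\int_0^t\big(g_s^0(\phi_s)+\sigma^0_s(\phi_s)u_s\big)ds-k_t.
\]
It exists and is unique by Lemma \ref{lem:frozen} with $K=2L+L|u|$, and $H[0]=\psi$. The next theorem is \cite[Theorem 4.13]{ADRST}, without the assumption that $\sigma$ is H\"older continuous in time.

\begin{theorem}\label{thm:ldp}
The family $X^\eps$ satisfies an LDP in $C([0,T];\bR^d)$ with speed $1/\eps$ and good rate function
\[
I(\phi)=\inf\Big\{\frac12\int_0^T|u_t|^2dt:\ H[u]=\phi\Big\}.
\]
\end{theorem}

\begin{proof}
Write $X^\eps=\cG^\eps(W)$ with $\cG^\eps$ measurable, and let $S_N=\{u:\int_0^T|u_t|^2dt\le N\}$. By the general criterion of \cite{BD}, in the form \cite[Theorem 3.2]{MSZ}, the stated LDP holds if, for every $N$:
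\begin{enumerate}[(a)]
\item $H[u^n]\to H[u]$ uniformly whenever $u^n\to u$ weakly in $S_N$;
\item for all predictable $u^\eps$ with paths in $S_N$, the process $Y^\eps=\cG^\eps(W+\eps^{-1/2}\int_0^\cdot u^\eps_s\,ds)$ satisfies $(Y^\eps-H[u^\eps])^*_T\to0$ in probability.
\end{enumerate}
By \eqref{eq:path}, the paths $\phi=H[u]$ with $u\in S_N$ are uniformly bounded. Comparing $\phi$ on $[s,t]$ with the constant path $\phi_s$ in \eqref{eq:path} gives $|\phi_t-\phi_s|\le2\int_s^t|g^0_v(\phi_v)+\sigma^0_v(\phi_v)u_v|dv$. So their total variations are uniformly bounded too.

\textbf{Proof of (a).} Let $\phi=H[u]$, $Z=H[u^n]-\phi$ and $w^n_t=\int_0^t\sigma^0_s(\phi_s)(u^n_s-u_s)ds$. The paths $w^n$ tend to $0$ pointwise and are equicontinuous by Cauchy-Schwarz, so they tend to $0$ uniformly. We have
\[
|Z_t|^2\le2\int_0^t(2L+L|u_s^n|)|Z_s|^2ds+2\int_0^t\langle Z_s,dw^n_s\rangle.
\]
Integration by parts bounds the last integral by $2(w^n)^*_T$ times the total variation of $Z$. Gr\"onwall's inequality gives (a).

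\textbf{Proof of (b).} By Girsanov's theorem, $Y^\eps$ starts at $x_0^\eps$ and solves
\[
dY_t^\eps=\big(g_t^\eps(Y_t^\eps)+\sigma_t^\eps(Y_t^\eps)u_t^\eps\big)dt+\sqrt\eps\,\sigma_t^\eps(Y_t^\eps)\,dW_t-dk_t,
\]
where the coefficients still contain the law $\mu^\eps$ of $X^\eps$. Let $Z$ be $Y^\eps-H[u^\eps]$, stopped when its norm reaches $1$. By \eqref{eq:coeff}, Lemma \ref{lem:ito} applies with $K=2L+L|u^\eps|$, $a=C_N\eta_\eps(1+|u^\eps|)$ and $|\beta|\le\sqrt\eps(\bar\sigma+C_N)$. Therefore
\[
\|Z_T^*\|_2\le C_N\big(|x_0^\eps-x_0|+\eta_\eps+\sqrt\eps\big)\to0,
\]
which proves (b).
\end{proof}

\section{Exit-time}\label{sec:exit}

We now take $\theta=x_0$, $\sigma$ the identity matrix and $b=b(x)$, and consider $X^\eps$ on $[0,\infty)$. Constants in this section do not depend on $t$ or $\eps$.

\begin{assumption}\label{ass:exit}
The drift $b=\nabla B$ is locally Lipschitz on $\cD$, vanishes at an interior point $\tilde x$, and satisfies $\langle x-y,b(x)-b(y)\rangle\le-\lambda|x-y|^2$ for some $\lambda>0$. The kernel $f=\nabla F$ satisfies Assumption \ref{ass:main}(iii), with $F$ concave and $F(0)=0$. The set $\fD\subset\cD$ is open in $\bR^d$, has non-empty boundary, and contains $\tilde x$ and the orbit $\{\psi_t:t\ge0\}$.
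\end{assumption}

Define
\[
V(x)=B(\tilde x)-B(x)-F(x-\tilde x),\qquad\Delta=\min_{\partial\fD}V,\qquad\tau=\inf\{t\ge0:X_t^\eps\notin\fD\}.
\]
The function $V$ is strongly convex on $\cD$, with minimum $V(\tilde x)=0$. The convex set $\{V<\Delta\}$ contains $\tilde x$ and misses $\partial\fD$, so it lies in $\fD$. No reflection occurs before $\tau$.

\begin{theorem}\label{thm:exit}
Let Assumption \ref{ass:exit} hold, and suppose that
\begin{equation}\label{eq:reg}
\text{some minimiser of $V$ on $\partial\fD$ is a limit of points of $\bR^d\setminus\overline\fD$.}
\end{equation}
Then, for every $\delta>0$,
\[
\lim_{\eps\to0}\bP\Big[\tfrac2\eps(\Delta-\delta)<\log\tau<\tfrac2\eps(\Delta+\delta)\Big]=1.
\]
The lower bound on $\tau$ holds without \eqref{eq:reg}.
\end{theorem}

\begin{rem}\label{rem:exit}
This is \cite[Theorem 5.11]{ADRST}, without the assumptions that $F$ is a radial polynomial and that $\fD$ is connected and stable under $-\nabla V$. Local Lipschitz continuity of $b$ is implicit there, through the existence theorem. We have made two corrections. First, the exit cost is written there with $-V$ in place of $V$, which makes it negative for concave $B$ and $F$. Second, we have added \eqref{eq:reg}, which holds whenever $\fD$ is the interior of its closure.

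The theorem is false without some such condition. Take $\cD=\bR^3$, $B=F=-|x|^2/2$ and $x_0=0$, so that $V=|x|^2$ and $dX^\eps=-2X^\eps dt+\sqrt\eps\,dW$. The set $\fD=\{|x|<2\}\setminus\{(s,0,0):1\le s<2\}$ is open, connected and stable, and $\Delta=1$. The last two coordinates of $X^\eps$ form a planar Ornstein-Uhlenbeck process, which almost surely never returns to the origin. So $\tau$ is the exit-time from the ball, and $\frac\eps2\log\tau\to4$ in probability.
\end{rem}

\subsection{Control of the moments}

As in \cite{Tu,ADRST}, we first show that the law settles near $\delta_{\tilde x}$. Write the drift of $X^\eps$ as $-\nabla V+e_t$, where $e_t(x)=f*\mu_t^\eps(x)-f(x-\tilde x)$.

\begin{lemma}\label{lem:settle}
For all $t\ge0$, $\eps\le1$ and $x\in\cD$,
\[
\|X_t^\eps-\tilde x\|_p\le C(e^{-\lambda t}+\sqrt\eps),
\qquad
|e_t(x)|\le C(1+|x|^{r-1})(e^{-\lambda t}+\sqrt\eps).
\]
\end{lemma}

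\begin{proof}
Clearly $|\psi_t-\tilde x|\le Ce^{-\lambda t}$. Since $F$ is concave, the middle term of \eqref{eq:sym} is non-positive. It\^o's formula for $e^{2\lambda t}|X^\eps_t-\psi_t|^2$ then gives $\|X_t^\eps-\psi_t\|_2^2\le d\eps/(2\lambda)$. For $Z=X^\eps-(X^\eps)'$, the drift of $e^{\lambda t}|Z_t|^p$ is at most
\[
e^{\lambda t}\big(-(p-1)\lambda|Z_t|^p+p(p+d-2)\eps|Z_t|^{p-2}\big)\le Ce^{\lambda t}\eps^{p/2}.
\]
As $Z_0=0$, we get $\|X_t^\eps-\bE X_t^\eps\|_p\le\|Z_t\|_p\le C\sqrt\eps$. These three estimates give the first claim, and \eqref{eq:lip} gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exit}}

The exponential Lyapunov function and the reversed gradient flow used below are classical, see \cite{FW}. The usual appeal to the Markov property in the upper bound is replaced by looking at the \emph{last} favourable time window.

\begin{proof}[Proof of the lower bound]
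We may assume $\delta<\Delta$. Choose $\ell<\Delta$ and $0<\eta<\min\{1,\ell\}$ with $(1-\eta)(\ell-\eta)-2\eta>\Delta-\delta$. The set $\cK=\{V\le\ell\}$ is a compact subset of $\fD$, and $|\nabla V|\ge\gamma>0$ on $\{\eta\le V\le\ell\}$. Put $\kappa=\eta\gamma/8$. By mollification, take a smooth $\tilde V$ with $|\tilde V-V|\le\eta$ and $|\nabla\tilde V-\nabla V|\le\kappa$ on $\cK$. By Lemma \ref{lem:settle}, fix $t_0$ such that $V(\psi_{t_0})<\eta$ and, for small $\eps$, $|e_t|\le\kappa$ on $\cK$ for all $t\ge t_0$.

Let $\Xi=\exp(2(1-\eta)\tilde V/\eps)$. While $t\ge t_0$ and $X_t^\eps\in\cK$, the drift of $\Xi(X_t^\eps)$ is at most
\[
\frac{2(1-\eta)}{\eps}\,\Xi\,\Big(-\eta|\nabla\tilde V|^2+2\kappa|\nabla\tilde V|+\frac\eps2\operatorname{tr}\nabla^2\tilde V\Big).
\]
Where $V\ge\eta$, the bracket is at most $-\eta\gamma^2/8+C\eps$, which is negative for small $\eps$. Where $V<\eta$, we have $\Xi\le e^{4\eta/\eps}$. So this drift is at most $C\eps^{-1}e^{4\eta/\eps}$.

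Let $E=\{\tau>t_0,\ V(X^\eps_{t_0})<\eta\}$. Then $\bP[E]\to1$, by (b) in the proof of Theorem \ref{thm:ldp} with $u^\eps=0$. Let $\tau_\ell$ be the first time after $t_0$ at which $V(X^\eps)=\ell$, so that $\tau\ge\tau_\ell$ on $E$. It\^o's formula between $t_0$ and $t\wedge\tau_\ell$ gives
\[
e^{2(1-\eta)(\ell-\eta)/\eps}\,\bP\big[E\cap\{\tau_\ell\le t\}\big]\le(1+Ct/\eps)\,e^{4\eta/\eps}.
\]
For $t=e^{2(\Delta-\delta)/\eps}$ the probability tends to $0$, by the choice of $\ell$ and $\eta$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $Q$ be the compact convex set of points of $\cD$ within distance $2$ of $\{V\le\Delta\}$. Let $v$ be $\nabla V$ composed with the projection onto $Q$. It is bounded and Lipschitz on $\bR^d$, with constant $L_v$ say.

\textbf{Step 1: one exit path.} Give a path $\varphi$ the cost $\frac12\int|\dot\varphi+v(\varphi)|^2$. Let $z$ be the minimiser in \eqref{eq:reg}. Choose $y$ with $V(y)<\Delta$ and $y_+\notin\overline\fD$, both close to $z$. The flow of $-\nabla V$ from $y$ stays in $\{V<\Delta\}$ and converges to $\tilde x$. Run backwards, any finite piece of it costs $2\int\langle\dot\varphi,\nabla V(\varphi)\rangle\le2\Delta$. A segment run at unit speed costs at most a constant times its length. Adding a short segment at each end, we obtain a path $\varphi:[0,S]\to\bR^d$ from $\tilde x$ to $y_+$ that costs at most $2\Delta+\delta$ and stays within distance $1$ of $\{V\le\Delta\}$. Put $h_s=\varphi_s-\tilde x+\int_0^sv(\varphi_t)dt$, and fix $\rho>0$ with
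\[
3\rho e^{L_vS}<\min\{1,\operatorname{dist}(y_+,\fD)\}.
\]

\textbf{Step 2: favourable windows.} Let $N=\lceil e^{(2\Delta+3\delta/2)/\eps}\rceil$ and $t_j=\eps^{-1}+jS$. For $0\le j<N$, consider the independent events
\[
A_j=\Big\{\sup_{s\le S}\big|\sqrt\eps\,(W_{t_j+s}-W_{t_j})-h_s\big|<\rho\Big\}.
\]
Schilder's theorem \cite[Theorem 5.2.3]{DZ} gives $\liminf\eps\log\bP[A_0]\ge-\frac12\int_0^S|\dot h_s|^2ds\ge-2\Delta-\delta$. Hence $N\bP[A_0]\to\infty$.

We claim that, for small $\eps$, $\tau\le t_{j+1}$ on $A_j\cap\{|X^\eps_{t_j}-\tilde x|<\rho\}$. Otherwise there is no reflection on $[t_j,t_{j+1}]$. Put $D_s=|X^\eps_{t_j+s}-\varphi_s|$. As long as $D\le1$, the process is in $Q$, where $S|e_t|\le\rho$ for $t\ge\eps^{-1}$ by Lemma \ref{lem:settle}. Thus $D_s\le3\rho+L_v\int_0^sD_t\,dt$. By Gr\"onwall's inequality and the choice of $\rho$, $D$ never reaches $1$ and $D_S<\operatorname{dist}(y_+,\fD)$. So $X^\eps_{t_{j+1}}\notin\fD$, a contradiction.

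\textbf{Step 3: the last favourable window.} Let $J$ be the largest $j<N$ for which $A_j$ occurs, if there is one. The event $\{J=j\}$ depends only on the increments of $W$ after $t_j$, so it is independent of $X^\eps_{t_j}$. By Step 2 and Lemma \ref{lem:settle},
\[
\bP[\tau>t_N]\le(1-\bP[A_0])^N+\sum_{j<N}\bP[J=j]\,\bP\big[|X^\eps_{t_j}-\tilde x|\ge\rho\big]
\le e^{-N\bP[A_0]}+\frac{C\eps}{\rho^2}\longrightarrow0.
\]
Since $t_N<e^{2(\Delta+\delta)/\eps}$ for small $\eps$, the proof is complete.
\end{proof}

\end{document}
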